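\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title{A dynamical Borel-Cantelli lemma via last visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $K_r$ for the set of planar lattices of covolume one that have no nonzero point in the square $(-e^{-r},e^{-r})^2$. Kleinbock and Yu determined for which non-increasing functions $r(\cdot)$ a typical orbit of the geodesic flow lies in $K_{r(s)}$ at arbitrarily large times $s$. We give a short proof of their theorem from Minkowski's theorem, Fubini's theorem and the invariance of Haar measure. The divergence case is settled by considering the last visit of an orbit to the targets. It requires no correlation estimate, no metric theory of continued fractions, and not even ergodicity.
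\end{abstract}

\maketitle

\section{Introduction}

Suppose that a flow $\{a_s\}$ preserves a probability measure $\mu$ on a space $X$, and that the sets $B_s\subset X$ decrease as $s$ grows. One would like to know the measure of the set $B_\infty$ of points whose orbit lies in $B_s$ at arbitrarily large times $s$. By the Borel-Cantelli lemma, $B_\infty$ is null if the thickened targets $\bigcup_{0\le s<1}a_{-s}B_n$ have summable measures. A converse statement is known as a \textit{dynamical Borel-Cantelli lemma}. On homogeneous spaces such statements were proved by Sullivan \cite{Su} and Kleinbock and Margulis \cite{KM} for neighborhoods of cusps, and by Maucourant \cite{Ma} for hyperbolic balls. The usual method is to show that visits at different times are nearly independent.

This paper concerns the flow $a_s=\diag(e^s,e^{-s})$ on the space $X=\SL_2(\R)/\SL_2(\Z)$ of unimodular lattices in $\R^2$, with its (completed) Haar probability measure $\mu$. Writing $\|\cdot\|$ for the supremum norm, put
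$$\Delta(\Lambda):=-\log\min_{\bm v\in\Lambda\smallsetminus\{\bm 0\}}\|\bm v\|,\qquad K_r:=\{\Lambda\in X\mid \Delta(\Lambda)\le r\},$$
and for a positive function $r(\cdot)$ let
$$B_\infty(r):=\{\Lambda\in X\mid a_s\Lambda\in K_{r(s)}\text{ for arbitrarily large }s\}.$$
The targets $K_r$ come from the work of Kleinbock and Wadleigh \cite{KW}, where visits to them are the obstruction to improving Dirichlet's approximation theorem. Our purpose is to give an elementary proof of the main result of \cite{KY}.

\begin{thm}[Kleinbock-Yu]\label{thm:main}
Let $r:[s_0,\infty)\to(0,1)$ be non-increasing. Then $\mu(B_\infty(r))=0$ if the series
\begin{equation}\label{equ:series}
\sum_n r(n)\log\frac1{r(n)}
\end{equation}
converges, and $\mu(B_\infty(r))=1$ if it diverges.
\end{thm}

\begin{rmk}
In \cite{KY} it is also assumed that $r$ is continuous and, in the divergence case, that $s+r(s)$ is non-decreasing. We use neither assumption. The function $r$ is formally allowed there to take values in $(0,\infty)$. If it ever drops below $1$, one simply increases $s_0$. If $r\ge1$ throughout, then \eqref{equ:series} has no positive terms, while $\mu(B_\infty(r))=1$ by comparison with the constant $1/2$; this degenerate case has to be excluded from the series criterion.
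\end{rmk}

Let us recall the earlier approaches. In \cite{KY} the convergence case is obtained by computing $\mu(K_r)$ from a second moment formula for the Siegel transform. The divergence case is transferred, through the Dani correspondence, from the zero-one law of \cite{KW}. That law rests on continued fractions and on quantitative mixing of the Gauss map \cite{Ph}. It was extended to all dimensions by Kleinbock, Str\"ombergsson and Yu \cite{KSY} under an additional hypothesis, which Str\"ombergsson and Yu \cite{SY} recently removed; see \cite{PRYZ} for complex analogues. These proofs smooth the targets and apply effective double equidistribution of expanding horospheres, supplemented in \cite{SY,PRYZ} by a disjointness argument for nearby times. Thus in each of these works the divergence case depends on a rate of decay of correlations.

Our proof has two steps. The first, in \S\ref{sec:targets}, shows that in suitable coordinates transverse to the flow, $K_r$ is essentially the region under a hyperbola. Accordingly we set
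\begin{equation}\label{equ:A}
A(r):=\big|\{(x,y)\in[0,1]^2\mid xy\le r\}\big|=\int_0^1\min\Big\{1,\frac rx\Big\}\,dx,
\end{equation}
where $|\cdot|$ denotes Lebesgue measure. The function $A$ is non-decreasing, satisfies $A(2r)\le 2A(r)$, and equals $r+r\log(1/r)$ for $r\le 1$. The following estimate, also due to \cite{KY}, is then immediate, and it gives the convergence case. As usual, $\ll$ denotes an inequality up to a constant factor, and $\asymp$ a two-sided one.

\begin{thm}\label{thm:thickening}
For $0<r<1$ we have $\mu\big(\bigcup_{0\le s<1}a_{-s}K_r\big)\asymp A(r)$.
\end{thm}

The second step, in \S\ref{sec:last}, is the main point of the paper. Suppose that a positive proportion of orbits eventually avoid the targets. Avoiding them only becomes easier as they shrink, so one expects a visit at time $n$ to be the last one with probability bounded below independently of $n$. An orbit has at most one last visit, and hence the probabilities of the visits should be summable. We make this precise by constructing sets $C_n\subset X$ of bounded overlap whose measures have a finite sum only if \eqref{equ:series} converges. The argument yields full measure directly, without a separate zero-one law.

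Decomposing according to the last visit is the classical way to prove recurrence criteria for random walks, see \cite[\S5.4]{Du}, and we borrow the idea from there. The coordinates of \S\ref{sec:coordinates} are familiar from the coding of the geodesic flow, see Arnoux \cite{Ar}. In particular Lemma \ref{lem:basic}(iii) is one step of the continued fraction algorithm, although we never iterate it. Lemma \ref{lem:shape} is a planar version of the inner and outer bounds for $K_r$ in \cite{KSY}. Comparing orbits along stable leaves, after discarding exponentially small targets, follows \cite[\S4]{KY}, and our use of a short vector to exclude early returns is akin to the disjointness argument of \cite{SY}.

\section{Coordinates on the space of lattices}\label{sec:coordinates}

Each matrix in $\SL_2(\R)$ with positive upper left entry is uniquely of the form
\begin{equation}\label{equ:coordinates}
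a_t\begin{pmatrix}1&0\\-y&1\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}=\begin{pmatrix}e^t&e^tx\\-e^{-t}y&e^{-t}(1-xy)\end{pmatrix},\qquad (t,x,y)\in\R^3.
\end{equation}
The Haar measure $|a|^{-1}da\,db\,dc$ on matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ becomes $dt\,dx\,dy$ in these coordinates. Let $\Lambda_{x,y}$ be the lattice with basis $(1,-y)$, $(x,1-xy)$, so that the columns of \eqref{equ:coordinates} span
$$\pi(t,x,y):=a_t\Lambda_{x,y}.$$
The map $\pi:\R^3\to X$ is a local diffeomorphism. It is onto, because every lattice has a primitive vector with positive first coordinate. Since $\SL_2(\Z)$ is discrete, $\pi$ has bounded multiplicity on every bounded set. Therefore
\begin{equation}\label{equ:haar}
\mu(\pi(\Omega))\asymp_R|\Omega|\qquad\text{for all Borel sets }\Omega\subset[-R,R]^3.
\end{equation}

We need three properties of the lattices $\Lambda_{x,y}$.

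\begin{lem}\label{lem:basic}
For all real $x,y,y',s$ the following hold.
\begin{enumerate}
\item[(i)] $\Lambda_{x+1,y}=\Lambda_{x,y}$.
\item[(ii)] $|\Delta(a_s\Lambda_{x,y})-\Delta(a_s\Lambda_{x,y'})|\le|y-y'|e^{-2s}$.
\item[(iii)] If $x=e^{-\tau}$, then $a_\tau\Lambda_{x,y}=\Lambda_{-1/x,\,-x(1-xy)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear from \eqref{equ:coordinates}. The two lattices in (ii) are mapped to each other by the matrices $\left(\begin{smallmatrix}1&0\\ \pm\varepsilon&1\end{smallmatrix}\right)$ with $\varepsilon=|y-y'|e^{-2s}$, whose operator norm is $1+\varepsilon\le e^{\varepsilon}$. For (iii), the matrix $a_\tau$ sends the basis $(x,1-xy)$, $(-1,y)$ of $\Lambda_{x,y}$ to $(1,x(1-xy))$, $(-1/x,xy)$, which is the defining basis of $\Lambda_{-1/x,\,-x(1-xy)}$.
\end{proof}

\section{Shape and measure of the shrinking targets}\label{sec:targets}

We use Minkowski's linear forms theorem \cite[Chapter III]{Ca} in the following form: for any $c>0$, every $\Lambda\in X$ has a nonzero point in $[-1/c,1/c]\times(-c,c)$, and also one in $(-c,c)\times[-1/c,1/c]$. In particular $\Delta\ge0$.

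\begin{lem}\label{lem:shape}
\textup{(i)} Every $\Lambda\in K_r$ equals $a_t\Lambda_{x,y}$ for some $t,x,y$ with
$$|t|\le r,\qquad |x|,|y|\le1,\qquad 0\le xy\le 2r.$$
\textup{(ii)} If $x,y\ge0$ and $xy\le1/2$, then $\Delta(\Lambda_{x,y})\le2xy$.
\end{lem}

\begin{proof}
(i) Let $\lambda\in[e^{-r},1]$ be the norm of a shortest nonzero vector of $\Lambda$. Minkowski's theorem with $c=\lambda$ gives, after changes of sign, vectors $\bm v,\bm w\in\Lambda$ with
$$\lambda\le v_1,w_2\le1/\lambda,\qquad |v_2|,|w_1|<\lambda.$$
Up to sign, a shortest vector has a coordinate equal to $\lambda$. Use it in place of $\bm v$ if this is its first coordinate, and in place of $\bm w$ otherwise. The displayed inequalities persist, except that one of the two strict ones may become an equality, and now one of $v_1,w_2$ equals $\lambda$. Hence
$$|v_2w_1|<\lambda^2\le v_1w_2\le1.$$
The integer $v_1w_2-v_2w_1$ therefore lies in $(0,2)$, so it equals $1$ and $\bm v,\bm w$ is a basis of $\Lambda$. Writing the matrix with columns $\bm v,\bm w$ in the form \eqref{equ:coordinates}, we get $e^t=v_1$, $x=w_1/v_1$ and $y=-v_1v_2$. Thus $|t|\le r$ and $|x|,|y|\le1$, while $xy=1-v_1w_2$ lies between $0$ and $1-e^{-2r}\le2r$.

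(ii) Consider a nonzero vector $(p+qx,\,-py+q(1-xy))$ of $\Lambda_{x,y}$, where $p,q\in\Z$. If $p\ne0$ and $pq\ge0$, its first coordinate has absolute value at least $1$. Otherwise $q\ne0$ and $pq\le0$, and its second coordinate has absolute value at least $1-xy$. So $\Delta(\Lambda_{x,y})\le-\log(1-xy)\le2xy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thickening}]
By Lemma \ref{lem:shape}, the set $\bigcup_{0\le s<1}a_{-s}K_r$ lies between the images under $\pi$ of
$$(-1,0]\times\{(x,y)\in[0,1]^2\mid xy\le r/2\}\quad\text{and}\quad[-2,2]\times\{(x,y)\in[-1,1]^2\mid |xy|\le2r\}.$$
Both sets have volume $\asymp A(r)$, and \eqref{equ:haar} applies.
\end{proof}

The next lemma says that a periodic condition on $1/x$ costs only a constant factor in \eqref{equ:A}, however small $r$ is.

\begin{lem}\label{lem:periodic}
Let $E\subset\R$ be a Borel set with $E+1=E$, and let $\theta=|E\cap[0,1]|$. Then for every $r>0$ the set
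$$\cP_E(r):=\{(x,y)\in(0,1]^2\mid xy\le r,\ 1/x\in E\}$$
has area at least $\theta A(r)/4$.
\end{lem}

\begin{proof}
Put $h(\xi)=\min\{\xi^{-2},r\xi^{-1}\}$. The substitution $x=1/\xi$ gives $A(r)=\int_1^\infty h$ and $|\cP_E(r)|=\int_{E\cap[1,\infty)}h$. On each interval $[k,k+1]$ with $k\ge1$, the set $E$ has measure $\theta$ and $h$ varies by a factor of at most $4$.
\end{proof}

\section{Last visits and the dynamical Borel-Cantelli lemma}\label{sec:last}

We first carry out the last-visit argument when the targets are avoided uniformly in the stable coordinate $y$.

\begin{prop}\label{prop:last}
Let $T\ge1$ be an integer, let $\rho:[T,\infty)\to(0,1)$ be non-increasing, and let $E\subset\R$ be a Borel set of positive measure with $E+1=E$. Suppose that
\begin{equation}\label{equ:avoid}
\Delta(a_s\Lambda_{-\xi,y})>\rho(s)\qquad\text{whenever }\xi\in E,\ |y|\le1,\ s\ge T.
\end{equation}
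Then $\sum_{n>T}A(\rho(n))<\infty$.
\end{prop}

\begin{proof}
For integers $n>T$ define
$$C_n:=\big\{a_{-s}\Lambda_{x,y}\ \big|\ n-1<s\le n,\ (x,y)\in\cP_E(\rho(n)/2)\big\}.$$
Then $a_nC_n=\pi\big([0,1)\times\cP_E(\rho(n)/2)\big)$. So the invariance of $\mu$, \eqref{equ:haar} and Lemma \ref{lem:periodic} give $\mu(C_n)\gg_E A(\rho(n))$. It suffices to show that no lattice belongs to more than $T+4$ of the sets $C_n$, for then $\sum_n\mu(C_n)\le T+4$.

Let $\Lambda\in C_m$ with $m$ minimal. Fix $s\in(m-1,m]$ and $(x,y)\in\cP_E(\rho(m)/2)$ with $a_s\Lambda=\Lambda_{x,y}$, and write $x=e^{-\tau}$, where $\tau\ge0$. Suppose that $\Lambda\in C_n$ for some $n>m$. By Lemma \ref{lem:shape}(ii) there is a time $s+u\in(n-1,n]$ at which
\begin{equation}\label{equ:return}
\Delta(a_u\Lambda_{x,y})=\Delta(a_{s+u}\Lambda)\le\rho(n)<1.
\end{equation}
Note that $0<u\le n$. Two ranges of $u$ are incompatible with \eqref{equ:return}.
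\begin{itemize}
\item If $1\le u\le\tau-1$, then $a_u\Lambda_{x,y}$ contains the nonzero vector $\big(e^{u-\tau},e^{-u}(1-xy)\big)$ of norm at most $e^{-1}$. Hence $\Delta(a_u\Lambda_{x,y})\ge1$.
\item If $u\ge\tau+T$, then, since $1/x\in E$ and $|x(1-xy)|\le1$, Lemma \ref{lem:basic}(iii) and \eqref{equ:avoid} give
$$\Delta(a_u\Lambda_{x,y})=\Delta\big(a_{u-\tau}\Lambda_{-1/x,\,-x(1-xy)}\big)>\rho(u-\tau)\ge\rho(n).$$
\end{itemize}
Thus either $u<1$ or $\tau-1<u<\tau+T$. In the first case $n=m+1$. In the second, $n$ lies in the interval $(s+\tau-1,\,s+\tau+T+1)$, which contains at most $T+2$ integers. Together with $m$, this leaves at most $T+4$ indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $s_0\ge1$. As $r(n)\le r(s_0)<1$, the series \eqref{equ:series} converges if and only if $\sum_nA(r(n))$ does.

Suppose that it converges. If $\Lambda\in B_\infty(r)$, then by monotonicity $a_n\Lambda\in\bigcup_{0\le s<1}a_{-s}K_{r(n)}$ for infinitely many $n$. So $\mu(B_\infty(r))=0$ by Theorem \ref{thm:thickening} and the Borel-Cantelli lemma.

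Suppose now that $\sum_nA(r(n))=\infty$. Replacing $r(s)$ by $\max\{r(s),e^{-s}\}$ preserves the hypotheses, and enlarges $B_\infty(r)$ only by $B_\infty(s\mapsto e^{-s})$, which is null by the convergence case. So we may assume that $r(s)\ge e^{-s}$. The complement of $B_\infty(r)$ is covered by the closed sets
$$F_N:=\{\Lambda\in X\mid\Delta(a_s\Lambda)\ge r(s)\text{ for all }s\ge N\},\qquad N\in\Z,\ N\ge s_0,$$
and we claim that they are all null.

If $\mu(F_N)>0$, then $\pi^{-1}(F_N)$ has positive Lebesgue measure, by \eqref{equ:haar} and the surjectivity of $\pi$. By Fubini's theorem there are $t_0,y_0\in\R$ for which the closed set
$$E:=\{\xi\in\R\mid a_{t_0}\Lambda_{-\xi,y_0}\in F_N\}$$
has positive measure. By Lemma \ref{lem:basic}(i) we have $E+1=E$, and by Lemma \ref{lem:basic}(ii),
$$\Delta(a_s\Lambda_{-\xi,y})\ge r(s-t_0)-(1+|y_0|)e^{-2s}\qquad\text{for }\xi\in E,\ |y|\le1,\ s\ge N+t_0.$$
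Since $r(s-t_0)\ge e^{t_0-s}$, the right side exceeds $\rho(s):=\frac12r(s-t_0)$ for all large $s$. So \eqref{equ:avoid} holds for some $T$, and Proposition \ref{prop:last} gives $\sum_nA(\rho(n))<\infty$. But $A(r(n+k))\le2A(\rho(n))$ for any fixed integer $k\ge-t_0$, so $\sum_nA(r(n))$ converges. This contradiction completes the proof.
\end{proof}

We close by noting that the two ingredients of the original proof, neither of which was used above, can be recovered from the same arguments.

\begin{rmk}
The dynamical form of the Kleinbock-Wadleigh law used in \cite[\S4]{KY} says that $\Lambda_{x,0}\in B_\infty(r)$ for almost no or almost every $x\in\R$, according as \eqref{equ:series} converges or diverges. To see this, put $\tilde r(s)=r(s)+e^{-2s}$. If $\Lambda_{x,0}\in B_\infty(r)$, then $a_t\Lambda_{x,y}\in B_\infty(\tilde r)$ for all $t,y\in[0,1]$, by Lemma \ref{lem:basic}(ii). As $A$ is subadditive, the convergence case follows from Theorem \ref{thm:main}, \eqref{equ:haar} and Fubini's theorem. In the divergence case we may therefore again assume $r(s)\ge e^{-s}$, and the last paragraph of the proof above, with $t_0=y_0=0$, shows that each set $\{x\mid\Lambda_{x,0}\in F_N\}$ is null.
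\end{rmk}

\begin{rmk}
Almost every $\Lambda$ has a unique pair of shortest vectors $\pm\bm v$, and $|v_1|\ne|v_2|$. Rotation by a right angle exchanges the cases $|v_1|>|v_2|$ and $|v_1|<|v_2|$. In the first case the proof of Lemma \ref{lem:shape}(i) gives $\Lambda=a_{-\delta}\Lambda_{x,y}$, where $\delta=\Delta(\Lambda)$ and
$$|x|\le1,\qquad|y|\le e^{-2\delta},\qquad0\le xy\le1-e^{-2\delta}.$$
Conversely, under these inequalities the argument for Lemma \ref{lem:shape}(ii) shows that $a_{-\delta}(1,-y)$ is a shortest vector of $a_{-\delta}\Lambda_{x,y}$. The representation is almost always unique, because $\pm\bm v$ determines $\delta$ and $y$, and $\Lambda$ then determines $x$ modulo $1$. With the standard normalization $d\mu=\zeta(2)^{-1}dt\,dx\,dy$ we obtain
$$\mu(K_r)=\frac4{\zeta(2)}\int_0^re^{-2\delta}A(e^{2\delta}-1)\,d\delta=\frac{4}{\zeta(2)}\,r^2\log\frac1r+O(r^2)\qquad(r\to0).$$
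This is the volume asymptotic of \cite{KY}. An exact formula had been found earlier by Str\"ombergsson and Venkatesh \cite{SV}.
\end{rmk}

\end{document}
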